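# Linear Trajectories as the Exact Threshold at Large Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical bootstrap studies find that higher-spin couplings are large only when the light spectrum accommodates a trajectory linear in mass squared. The known analytic bounds are linear in mass and do not see this threshold. We prove that it becomes exact at large spacetime dimension $D$. For unsubtracted, fully crossing-symmetric amplitudes with any number of light levels, the maximal coupling of the highest light spin avoids exponential suppression in $D$ if and only if the squared masses are concave in spin. For two levels we obtain the exact exponent in closed form, from an upper bound and a matching construction. With gravity, we prove that couplings are exponentially suppressed unless concavity also holds with the graviton as the first state.

## I. Introduction

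Unitarity and crossing symmetry constrain the resonances exchanged in a tree-level amplitude. Huang, Ricossa, Riva and Tsai [1] numerically maximized the couplings of the lightest spin-2 and spin-4 states in $D=10$. They found that the maximum collapses once the light states can no longer be completed to a linear trajectory, and conjectured that maximal couplings select such trajectories. With gravity, the preferred line passes through the graviton.

Analytic work has so far led to a different threshold. Let $m_-<m<m_+$ be the masses at which three consecutive allowed spins first appear. Refs. [2,3] proved $m_-m_+\le m^2$, and Refs. [4–6] recently improved this to

$$m_-+m_+\le 2m. \tag{1}$$

The threshold seen in [1] is the stronger condition

$$m_-^2+m_+^2\le 2m^2. \tag{2}$$

Berman and Riva [4] also bounded the couplings of planar amplitudes in $D=4$, and saw no preference for (2). To our knowledge, (2) has not been derived in this setting.

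In this letter we solve the optimization problem of [1] without gravity to exponential accuracy in $D$. We find that *Eq. (2) is exactly the condition for a coupling to escape exponential suppression*. For two levels we compute the suppression throughout the region between (2) and (1).

The intuition is that a heavy state at impact parameter $b$ contributes a factor whose logarithm is linear in $t$ for $b\sqrt t\ll D$, and linear in $\sqrt t$ for $b\sqrt t\gg D$. The first regime leads to (2) and the second to (1).

Our upper bound uses an idea of [4], the Cauchy–Schwarz inequality between moments of widely separated orders. We make it uniform in $D$ and apply it at orders proportional to $D$. The matching lower bound requires a new construction of amplitudes.

## II. Setup

We use the zero-subtracted setup of [1], with $u=-s-t$:

$$f(s,t)=\Big\langle G_\ell\Big(1+\frac{2t}{\mu}\Big)\Big(\frac1{\mu-s}+\frac1{\mu-u}\Big)\Big\rangle . \tag{3}$$

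Here $G_\ell$ is the Gegenbauer polynomial in $D\ge4$ dimensions, with $G_\ell(1)=1$. The bracket is a nonnegative measure on squared masses $\mu$ and even spins $\ell$.

There are $K$ isolated levels $m_1<\dots<m_K$ below the cutoff $M\equiv m_{K+1}$. Level $i$ has couplings $\lambda_{i,\ell}$ with $\ell\le 2i-2$, and we write $\lambda_i\equiv\lambda_{i,2i-2}$. For $\mu\ge M^2$ the measure is arbitrary.

We call the measure *admissible* if (3) converges absolutely near $s=t=0$ and $f(s,t)=f(t,s)$. The Taylor coefficients of this equation are the null constraints. With $g_0=\langle 2/\mu\rangle$, we study

$$\bar\lambda_D=\sup_{\rm admissible}\frac{\lambda_K}{g_0m_K^2}\le\frac12 .$$

Define $\nu=(D-2)/2$ and $\Delta_i=m_{i-1}^2+m_{i+1}^2-2m_i^2$. The exponents will be built from

$$\psi(X)=2y-\log(1+y),\qquad y=y(X)=\tfrac12\big(\sqrt{1+4X}-1\big). \tag{4}$$

Since $\psi'=1/(1+y)$, this function is increasing and concave, and $X\psi'=y$. It behaves as $X$ at small $X$ and as $2\sqrt X$ at large $X$. Set

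$$F_i(x)=\tfrac12\psi(m_{i-1}^2x)+\tfrac12\psi(m_{i+1}^2x)-\psi(m_i^2x)=\tfrac12\Delta_i\,x+O(x^2). \tag{5}$$

In proofs we take $m_1=1$. Positive constants $C,c,p$ may depend on the masses and on fixed auxiliary parameters, but never on $D$ or on the measure. The following two propositions are proved in Appendices A and B.

**Proposition 1.** *Let $2\le i\le K$, and let the measure be admissible.*

*(a) For each $x>0$, $\lambda_i\le CD^p g_0\,e^{-\nu F_i(x)}$.*

*(b) If $\lambda_{i-1}\le Cg_0e^{-cD}$, then $\lambda_i\le C'g_0e^{-c'D}$.*

**Proposition 2.** *Let $\hat m_0<\dots<\hat m_{2K}$ be a strictly concave sequence with $\hat m_{2i-2}=m_i$ for $1\le i\le K+1$. Let $r_n\ge0$, with $r_{2K}=0$. Suppose that*

$$\phi_n(x)=r_n+\psi(\hat m_n^2x)$$

*is concave in $n$ for every $x\ge0$. Then $\liminf_{D\to\infty}\nu^{-1}\log\bar\lambda_D\ge-r_{2K-2}$.*

## III. Zero-Subtractions

### A. Two-state system

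Take $K=2$ and define

$$\Delta=m_1^2+M^2-2m_2^2,\qquad S=M^2-m_1^2,\qquad \Omega^2=S^2-8m_2^2\Delta .$$

For $m_1+M>2m_2$ the coupling vanishes, by (1). For $m_1+M<2m_2$ we have $\Omega^2=[4m_2^2-(M+m_1)^2][4m_2^2-(M-m_1)^2]>0$.

**Theorem 1.** *For $m_1+M<2m_2$, the maximal spin-2 coupling obeys*

$$\lim_{D\to\infty}\bar\lambda_D^{\,1/D}=\begin{cases}1,& m_1^2\le 2m_2^2-M^2,\\[4pt] \Big[1-\dfrac{4\Delta^2}{(S+\Omega)^2}\Big]^{1/4},& m_1^2> 2m_2^2-M^2.\end{cases} \tag{6}$$

The plateau thus ends exactly at the critical mass identified in [1]. Just beyond it, the exponent is $-D\Delta^2/4S^2$ to leading order in $\Delta$.

*Proof.* For $\Delta\le0$, define $\hat m_n^2$ by linear interpolation and take $r_n=0$. Then $\hat m_n^2$ is concave and strictly increasing, so $\hat m_n$ is strictly concave. Since $\psi$ is increasing and concave, Proposition 2 applies.

For $\Delta>0$, put $x_*=2\Delta/\Omega^2$ and $E(m)=\sqrt{1+4m^2x_*}$. Using $S-2\Delta=4m_2^2-M^2-3m_1^2>0$, one finds

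$$E(m_1)=\frac{S-2\Delta}{\Omega},\qquad E(m_2)=\frac S\Omega,\qquad E(M)=\frac{S+2\Delta}{\Omega}.$$

These three values are equally spaced, and $\psi(m^2x_*)=E-1-\log\frac{1+E}2$. Therefore

$$F_2(x_*)=-\frac12\log\Big[1-\frac{4\Delta^2}{(S+\Omega)^2}\Big], \tag{7}$$

and Proposition 1(a) gives the upper bound.

For the lower bound, let $E_0,\dots,E_4$ be equally spaced from $E(m_1)$ to $E(M)$. The masses $\hat m_n=\sqrt{(E_n^2-1)/4x_*}$ are strictly concave. Choose $r_n$ so that $r_0=r_4=0$ and $\phi_n(x_*)$ is linear in $n$. Then $r_2=F_2(x_*)$, and $r_n\ge0$ because $\psi$ is convex in $E$. At $x=\xi x_*$,

$$x\,\partial_x\phi_n=\tfrac12\Big(\sqrt{1-\xi+\xi E_n^2}-1\Big).$$

This is convex in $n$ for $\xi<1$ and concave for $\xi>1$. Integrating from $x_*$ in either direction shows that $\phi_n(x)$ is concave in $n$. Proposition 2 now gives the matching bound. ∎

### B. Three or more states

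**Theorem 2.** *Let $K\ge2$, and let $i$ range over $2,\dots,K$.*

1. *If some $\Delta_i>0$, then $\bar\lambda_D\le Ce^{-cD}$.*
2. *If all $\Delta_i\le0$, then $\bar\lambda_D^{1/D}\to1$.*
3. *If all $\Delta_i<0$, then $\inf_D\bar\lambda_D>0$.*

*Proof.* If $\Delta_i>0$, then $F_i(x)>0$ at small $x$. Proposition 1(a) suppresses $\lambda_i$, and part (b) carries the suppression up to $\lambda_K$. The second claim follows by linear interpolation, as above. The third is proved in Appendix B.4. ∎

The three-state example of [1] has $m_1^2=1$ and $m_3^2=5$. The spin-4 coupling then escapes suppression precisely for

$$3\le m_2^2\le 10-M^2 .$$

For $M^2=6$, the two endpoints are the peak and the kink found in [1]. For $M^2=8$ the window is empty. For $M^2=7$ it is the single point $m_2^2=3$, so at large $D$ the linear spectrum beats any other fixed $m_2$ by an exponentially large factor.

## IV. Gravity and −2 Subtractions

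With maximal supersymmetry, the amplitude is $8\pi G_{\rm N}/stu$ plus a function of the form (3). There is one further sum rule,

$$\frac{8\pi G_{\rm N}}{-t}=\Big\langle(2\mu+t)\,G_\ell\Big(1+\frac{2t}\mu\Big)\Big\rangle,\qquad -m_1^2<t<0. \tag{8}$$

As in [1,7], we assume that it can be smeared over $t$ state by state. We include the graviton as $m_0=0$, which defines $\Delta_1$ and $F_1$.

**Theorem 3.** *Let $D\ge6$, and let an admissible measure satisfy (8). Then, for each $x>0$,*

$$g_0m_1^6\le64\,(8\pi G_{\rm N}),\qquad \lambda_1\le CD^pG_{\rm N}\,e^{-\nu F_1(x)}.$$

*If $\Delta_i>0$ for some $1\le i\le K$, then $\lambda_K\le CG_{\rm N}e^{-cD}$.*

*Proof.* Set $t=-\tau\xi$ with $0<\tau<1$. Average over $\xi\in(0,1)$ with normalized weight proportional to $[\xi(1-\xi)]^{(D-5)/2}$, denoting the average by a bar. Termwise integration and Clausen's formula give, for every integer $\ell\ge0$,

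$$\overline{G_\ell}={}_3F_2\Big(-\ell,\ell+D-3,\tfrac{D-3}2;\nu,D-3;\tfrac\tau\mu\Big)={}_2F_1\Big(-\tfrac\ell2,\tfrac{\ell+D-3}2;\nu;\tfrac\tau\mu\Big)^2\ge0 .$$

This is the positivity mechanism of Askey and Gasper [8]. With $z=1+2t/\mu$ we have $2\mu+t=\mu(3+z)/2$, and $zG_\ell$ is a convex combination of $G_{\ell\pm1}$. Hence every state contributes nonnegatively to the average of (8).

Let $Y=\ell(\ell+D-3)/\nu\mu$. Since $|G_\ell'|\le G_\ell'(1)$ on $[-1,1]$, we have $G_\ell\ge1-Y|t|$. A state with $Y\le1/2\tau$ therefore contributes at least $\mu/2$. Also $\overline{1/\xi}=2(D-4)/(D-5)\le4$. It follows that

$$\langle\mu\,\mathbf 1_{Y\le Y_0}\rangle\le16\,(8\pi G_{\rm N})\,Y_0,\qquad Y_0\ge1. \tag{9}$$

The null constraint $\partial_tf(0,0)=\partial_sf(0,0)=0$ reads $\langle Y/\mu\rangle=\frac12\langle\mu^{-2}\rangle\le g_0/4$. Hence $\langle\mu^{-1}\mathbf 1_{Y>1}\rangle\le g_0/4$, and $g_0\le4\langle\mu\,\mathbf 1_{Y\le1}\rangle$. With (9), this bounds $g_0$.

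Appendix A.3 derives the bound on $\lambda_1$ from (9). The last claim then follows as in Theorem 2, with $g_0$ replaced by its upper bound. ∎

For $2m_1^2<m_2^2<4m_1^2$, the computation leading to (7) gives

$$\lambda_1\le CD^pG_{\rm N}\Big[\frac{m_2^2}{m_1^2}\Big(1-\frac{m_2^2}{4m_1^2}\Big)\Big]^{D/4}.$$

For two states, an unsuppressed spin-2 coupling requires

$$\tfrac12m_2^2\le m_1^2\le2m_2^2-M^2 .$$

These are the two edges found in [1]. They meet at $M^2=\frac32m_2^2$, where only the graviton trajectory remains. For three states with $m_3^2=3m_1^2$, an unsuppressed spin-4 coupling requires $m_2^2=2m_1^2$ and $M^2\le4m_1^2$.

## V. Conclusion

Positivity and crossing contain two thresholds. Concavity in mass is necessary for a coupling to be nonzero. Concavity in mass squared decides whether it is exponentially small at large $D$, and this is the threshold observed in [1].

Our results have limits. The upper bounds hold for every $D$ in the stated ranges, but we have not optimized their prefactors. We do not determine the height of the plateau, the maximizer at $D=10$, or the exponent on the line $m_1+M=2m_2$. With gravity we prove only the upper bounds. Finally, our amplitudes contain a continuum and infinite spin towers above $M$, as the setup of [1] permits. It would be interesting to know whether meromorphic amplitudes with finitely many spins per level attain (6).

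## Appendix A: Upper Bounds

### 1. Moments

Write $G_\ell(1+2t/\mu)=\sum_kv_{\ell,k}(t/\mu)^k$. With $J^2=\ell(\ell+D-3)$,

$$v_{\ell,k}=\frac1{c_k}\prod_{a=0}^{k-1}\big[J^2-a(a+D-3)\big],\qquad c_k=k!\,(\nu)_k. \tag{A1}$$

Thus $0\le v_{\ell,k}\le J^{2k}/c_k$. At fixed $\ell$ these coefficients are bounded uniformly in $D$, and $v_{\ell,\ell}\ge1$. Every isolated coupling is at most $Cg_0$.

A subscript $>$ restricts to $\mu\ge M^2$. For $1\le i\le K+1$, define

$$B_i(t)=\Big\langle\frac{(2\mu+t)G_\ell(1+2t/\mu)}{[\mu(\mu+t)]^i}\Big\rangle_>,\qquad b_{i,k}=\big\langle\mu^{1-2i-k}v_{\ell,k}\big\rangle_> .$$

We set $\lambda_{K+1}=0$ and $m_{K+2}=M$. Constants below are also independent of $k$.

**Lemma 1.** *For some $Z_i$ with $\lambda_i/C\le Z_i\le C\lambda_i$,*

$$\big|[t^k]B_i-Z_im_i^{-2k-2}\big|\le C(k+1)^pg_0\,m_{i+1}^{-2k}, \tag{A2}$$

$$b_{i,k}\le C(k+1)^p\big(\lambda_im_i^{-2k}+g_0m_{i+1}^{-2k}\big). \tag{A3}$$

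*Proof.* With $w=s(s+t)$ we have $f_>=\sum_{i\ge1}B_iw^{i-1}$. For small $t\ne0$, therefore,

$$B_i=\operatorname{Res}_{s=0}\,(2s+t)\,w^{-i}f_> .$$

This combines the first $i$ Taylor coefficients of $f_>$ in $s$, with weights polynomial in $1/t$. Crossing gives

$$\begin{aligned}f_>={}&\Big\langle G_\ell\Big(1+\frac{2s}\mu\Big)\Big(\frac1{\mu-t}+\frac1{\mu+s+t}\Big)\Big\rangle_>\\&+\sum_{j,\ell}\lambda_{j,\ell}\Big[\frac{G_\ell(1+2s/m_j^2)}{m_j^2-t}-\frac{G_\ell(1+2t/m_j^2)}{m_j^2-s}+\text{polynomial}\Big].\end{aligned} \tag{A4}$$

The $u$-channel poles of the isolated states have cancelled because $\ell$ is even. The polynomial has coefficients bounded in $D$.

Equation (A4) continues $B_i$ meromorphically to $|t|<M^2$. At $t=m_j^2$, the function $G_\ell(1+2s/m_j^2)$ is a polynomial of degree $\ell/2$ in $w$. So $B_i$ has no pole there if $j<i$. For $j=i\le K$ the pole is $Z_i/(m_i^2-t)$, where $Z_i=\lambda_iv_{\ell,\ell}m_i^{-2\ell}$ and $\ell=2i-2$.

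Suppose $b_{1,a}\le Cg_0$ for $a<i$. After removing this pole, $B_i$ is analytic in $|t|<m_{i+1}^2$ and bounded by $Cg_0(m_{i+1}^2-|t|)^{-p}$. The bound follows from (A4) for $|t|\ge\frac12$, and from the maximum principle inside. Cauchy's estimate gives (A2).

The product $(1-t/M^2)^{-i}B_i$ obeys an estimate of the same form. For $\mu\ge M^2$, the series of $[(1-t/M^2)(1+t/\mu)]^{-1}$ has nonnegative coefficients. The $k$th coefficient of the product is therefore at least $2b_{i,k}$, which gives (A3).

The supposition holds for $i=1$, since $b_{1,0}\le g_0/2$. Then (A3) at $i=1$ supplies it for every $i\le K+1$. ∎

### 2. Proof of Proposition 1

For $1\le i\le K$,

$$[t^k]B_i=\Big\langle\mu^{1-2i-k}\sum_{a\le k}\gamma_av_{\ell,k-a}\Big\rangle_> ,$$

where $|\gamma_a|\le C(a+1)^i$ are the Taylor coefficients of $(2+\xi)(1+\xi)^{-i}$. Put $n=2k+2$, $\Lambda=2M^2n^2(n+D)$ and $X=J^2/\mu$. We split the states into three classes.

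**I.** States with $\mu\le\Lambda$. Their $a$th term is at most $|\gamma_a|\Lambda^2M^{-2a}b_{i+1,k-a}$. By (A3), they contribute at most $C(k+D)^pg_0m_{i+1}^{-2k}$.

**II.** Other states with $X\le M^{-2}$. Here $\mu^{-k}v_{\ell,k-a}\le M^{-2k}$, so the same bound holds.

**III.** The remaining states, which have $J^2>2n^2(n+D)$. For $j\le n$, (A1) gives $v_{\ell,j}\ge J^{2j}/2c_j$, and $J^{2j}/c_j$ increases with $j$.

Combining these estimates with (A2),

$$\lambda_im_i^{-2k}\le C(k+D)^p\Big[g_0m_{i+1}^{-2k}+\frac{\langle\mu^{1-2i}X^k\rangle_{\rm III}}{c_k}\Big]. \tag{A5}$$

For $i\ge2$ and nonnegative integers $k_-+k_+=2k$, Cauchy–Schwarz gives

$$\langle\mu^{1-2i}X^k\rangle_{\rm III}\le2\sqrt{c_{k_-}c_{k_+}\,b_{i-1,k_-}b_{i+1,k_+}}\,. \tag{A6}$$

Let $H_k(m)=c_km^{-2k}$ and insert (A3). The first term of (A5) can be absorbed, because $c_k$ is log-convex and $m_{i-1}<m_{i+1}$. We obtain

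$$\frac{\lambda_i}{g_0}\le C(k+D)^p\,\frac{\sqrt{H_{k_-}(m_{i-1})H_{k_+}(m_{i+1})}}{H_k(m_i)} . \tag{A7}$$

For $k=O(D)$, Stirling's formula gives

$$\log H_k(m)=k\log(\nu^2x)+\nu\Big[\chi\big(\tfrac k\nu\big)-\tfrac k\nu\log(m^2x)\Big]+O(\log D),$$

where $\chi(y)=y\log y+(1+y)\log(1+y)-2y$. The bracket has minimum $-\psi(m^2x)$, attained at $k/\nu=y(m^2x)$. Choose $k_\pm$ to be even integers nearest to $\nu\,y(m_{i\pm1}^2x)$. The terms linear in $k$ cancel in (A7), and (a) follows.

For (b), take $k_\pm=k=\lfloor c''D\rfloor$, with $c''>0$ small enough that $(m_i/m_{i-1})^{2k}\le e^{cD}$. Then (A3) gives $b_{i-1,k}\le CD^pg_0m_i^{-2k}$. Equations (A5) and (A6) yield $\lambda_i\le CD^pg_0(m_i/m_{i+1})^k$. ∎

### 3. The graviton

In class III we have $X>M^{-2}$, and $X=\nu Y\ge Y$. Summing (9) over dyadic ranges of $X$ gives $\langle\mu X^{-2}\rangle_{\rm III}\le CG_{\rm N}$. For $i=1$ we replace (A6) by

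$$\langle\mu^{-1}X^k\rangle_{\rm III}^2\le\langle\mu X^{-2}\rangle_{\rm III}\,\langle\mu^{-3}X^{2k+2}\rangle_{\rm III}\le CG_{\rm N}\,c_{2k+2}\,b_{2,2k+2}.$$

With $g_0\le CG_{\rm N}$, this gives $\lambda_1\le C(k+D)^pG_{\rm N}\sqrt{H_{2k+2}(m_2)}/H_k(m_1)$. Taking $k=\lfloor\nu\,y(m_2^2x)/2\rfloor$ proves the bound in Theorem 3.

## Appendix B: Construction of Amplitudes

We prove Proposition 2. We expand the prescribed $t$-channel poles in functions localized in impact parameter, and realize each coefficient by heavy $s$-channel states. The remaining negativity is removed by adding infinite-spin-tower amplitudes of the type introduced in [9].

Put $P=2K$ and fix $\epsilon>0$. Replace $r_n$ by $r_n+\epsilon n(P-n)$. The ratio $(2\phi_n-\phi_{n-1}-\phi_{n+1})/(1+\sqrt x)$ is then positive. It has a positive limit as $x\to\infty$, by strict concavity of $\hat m_n$. Since $|\partial_m\psi(m^2x)|\le2\sqrt x$, we can also raise $\hat m_P$ to some $M'\in(M,Me^\epsilon)$ while keeping

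$$2\phi_n-\phi_{n-1}-\phi_{n+1}\ge\eta(1+\sqrt x) \tag{B1}$$

for some $\eta>0$. Choose $\gamma,\delta>0$ with

$$8\delta<\eta,\qquad 4\delta+P\gamma\le\min(\epsilon,M'-M).$$

We next choose a large $\kappa$, then an integer $L$, and finally take $D$ large.

Let $d=2q+3$ be the odd one of $D-1$ and $D$. In this appendix $\nu=d/2-1$, which does not affect the exponents. A function of $t$ is *positive* if its Gegenbauer coefficients in $z=1+2t/\mu$ are nonnegative. Every power $z^n$ is positive.

### 1. A basis

Let $d\omega(\xi)\propto(1-\xi^2)^qd\xi$ be a probability measure on $[-1,1]$. Define

$$g(\zeta)=\frac2{1+\sqrt{1-\zeta/\kappa}},\qquad e_N(t)=\int d\omega(\xi)\,g(\xi\sqrt t)^{N+2}.$$

*Positivity.* The function $g$ is a Stieltjes function with $g(0)=1$, so $g^{N+2}=\int_0^\infty e^{r\zeta}dP_N(r)$ for a probability measure $P_N$. At $t=-|\mathbf q|^2$, the integral $\int d\omega\,e^{r\xi\sqrt t}$ is the Fourier transform of a sphere of radius $r$ in $\mathbb R^d$. Thus $e_N(-|\mathbf p-\mathbf p'|^2)$ is a positive definite kernel on every sphere in $\mathbb R^{D-1}$. By Schoenberg's theorem [10], such a kernel has nonnegative Gegenbauer coefficients. So $e_N$ is positive at every $\mu$, and $|e_N|\le1$ for $t\le0$.

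*Growth.* Each $e_N$ is analytic off $[\kappa^2,\infty)$, continuous up to the cut, and bounded by $2^{N+2}$. Deform the $\xi$ contour around the origin along a semicircle of radius $d^{-1/2}$, on the side that avoids the cut of $g$. The total variation of $d\omega$ stays bounded, and $|g|\le2|1-\zeta/\kappa|^{-1/2}$. Hence, with $T=C\kappa^2d$,

$$|e_N(t)|\le(T/|t|)^{5/4}\qquad(N\ge3,\ |t|\ge T). \tag{B2}$$

*Expansion of a pole.* Using $\zeta=4\kappa(g-1)/g^2$ and the generating function of Chebyshev polynomials of the second kind, for $\operatorname{Re}\zeta<m<\kappa$,

$$\frac1{m-\zeta}=\frac1{4\kappa}\sum_{N\ge0}\pi_N(m)\,g(\zeta)^{N+2},\qquad\pi_N(m)=\prod_{1\le a\le N/2}(1-m\alpha_a). \tag{B3}$$

Here $\alpha_a=\kappa^{-1}\cos^2\frac{\pi a}{N+1}$. For $N\ge1$ these numbers sum to $R_N=(N-1)/4\kappa$.

The Yukawa representation in $\mathbb R^d$ is

$$\frac1{m^2-t}=\frac1{d-2}\int_0^\infty dr\,r\,\theta(mr)e^{-mr}\int d\omega\,e^{r\xi\sqrt t},\qquad\theta(x)e^{-x}=\frac{x^\nu K_\nu(x)}{2^{\nu-1}\Gamma(\nu)} .$$

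The function $\theta(x)=\sum_{j\le q}\theta_jx^j$ is a polynomial with positive coefficients, and $0\le\theta'/\theta\le1$. Differentiating (B3) in $m$ gives, for $t<m^2$,

$$\frac1{m^2-t}=\sum_{N\ge2}k_N(m)e_N(t),\qquad k_N(m)=\sum_{j\le q}\frac{\theta_jm^j(-\partial_m)^{j+1}\pi_N(m)}{4\kappa(d-2)}>0. \tag{B4}$$

Put $R'=R_N/(1-m/\kappa)$ and $R''=\max(0,R_N-q/\kappa)$. Since $\alpha_a\le1/\kappa$, differentiating the product in (B3) gives

$$R_N(R'')^je^{-mR'}\le(-\partial_m)^{j+1}\pi_N\le(R')^{j+1}e^{-mR_N}\qquad(j\le q).$$

Define $x_N=(R_N/2\nu)^2$ and $h_N=\nu(1+\sqrt{x_N})=\nu+R_N/2$. Then

$$k_N(m)=\frac{R_N\,\theta(mR_N)e^{-mR_N}}{4\kappa(d-2)}\,e^{O(h_N/\kappa)} .$$

The uniform large-order expansion of $K_\nu$ [11] states that

$$\theta(x)e^{-x}=(1+4X)^{-1/4}e^{-\nu\psi(X)}\big(1+O(1/\nu)\big),\qquad X=x^2/4\nu^2 .$$

For large $\kappa$ and then large $D$, we conclude that

$$\big|\log k_N(m)+\nu\psi(m^2x_N)\big|\le\delta h_N\qquad(N\ge2,\ m_1\le m\le M'). \tag{B5}$$

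### 2. A moment problem

We prescribe the poles

$$\Pi(s,t)=\sum_{n<P}e^{-\nu r_n}\frac{(1+2s/\hat m_n^2)^n}{\hat m_n^2-t}=\sum_Ne_N(t)\sum_j\rho_{j,N}s^j .$$

The poles with odd $n$ are auxiliary and will cancel. Set

$$\Lambda_N=e^{\gamma h_N},\qquad\beta_N=\Lambda_N^P\,e^{3\delta h_N-\nu\phi_P(x_N)} .$$

From $y(X)\ge\sqrt X-\frac12$ we get $\nu[\psi(M'^2x_N)-\psi(M^2x_N)]\ge(M'-M)R_N-\epsilon\nu$. With (B5), this gives

$$\beta_N/k_N(M)\le e^{2\epsilon\nu-(M'-M)R_N/2}. \tag{B6}$$

Since $k_N(M)\le1$, we can fix $L\ge P$, independently of $D$, so that

$$\sum_N2^N\beta_N\Lambda_N^{-L}\le e^{-\nu}. \tag{B7}$$

The next lemma is a quantitative version of the classical fact that sufficiently log-convex sequences are moment sequences [12].

**Lemma 2.** *For large $D$ and every $N$, there is a finitely supported measure $\sigma_N=\sigma_N^++\sigma_N'$ on $[\Lambda_N,\infty)$, with $\sigma_N^+\ge0$, such that*

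$$\int\mu^{-j}d\sigma_N=\rho_{j,N}\quad(0\le j<L),\qquad\int\mu^{-L}d|\sigma_N|\le C\beta_N\Lambda_N^{-L},$$

*and whose total variations obey $\|\sigma_N^+\|\le\rho_{0,N}$ and $\|\sigma_N'\|\le C\beta_N$.*

*Proof.* Drop the label $N$ and write $\Phi_n=\nu\phi_n(x_N)$. By (B5), $\rho_j$ is a sum over $j\le n<P$ of positive terms, each within a factor $Ce^{\delta h}$ of $e^{-\Phi_n}$.

The sequence $\Xi_n=\Phi_n-n\gamma h$ is concave. So $\Xi_n\ge\Xi_P$ holds exactly on an interval $n_*\le n\le P$, and $\Xi_n$ increases up to $n_*$. It follows that

$$e^{-2\delta h}\le\rho_je^{\Phi_j}\le e^{2\delta h}\quad(j<n_*),\qquad0\le\rho_j\le\beta\Lambda^{-j}\quad(j\ge n_*).$$

For each $0\le a<n_*$, place an atom of weight $w_ae^{-\Phi_a}\mu_a^a$ at

$$\mu_a=e^{\Phi_{a+1}-\Phi_a+\eta h/2}\ge\Lambda .$$

The $j$th inverse moment of these atoms is $e^{-\Phi_j}\sum_aA_{ja}w_a$, where $A_{ja}=e^{\Phi_j-\Phi_a}\mu_a^{a-j}$. Here $A_{aa}=1$, while (B1) gives $A_{ja}\le e^{-\eta h/2}$ for all other $j\le P$.

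Because $8\delta<\eta$, the equations for $j<n_*$ have a solution with $0<w_a\le2e^{2\delta h}$. This defines $\sigma^+$. For $j\ge n_*$, its moments are at most

$$Ce^{2\delta h-\Phi_{n_*}}\Lambda^{n_*-j}\le\beta\Lambda^{-j}.$$

Every remaining mismatch is thus at most $\beta\Lambda^{-j}$. Cancel those with $j<L$ by signed atoms at $\Lambda,2\Lambda,\dots,L\Lambda$. After rescaling by $\Lambda$, this is a fixed Vandermonde system, so the weights are $O(\beta)$. ∎

### 3. The amplitude

Reset $\sigma_2=0$, because $e_2$ is not covered by (B2). Define

$$W(s,t)=\sum_Ne_N(t)\int\frac{\mu\,d\sigma_N}{\mu-s}=\Pi(s,t)+\sum_Ne_N(t)\,\tilde\varphi_N(s), \tag{B8}$$

where

$$\tilde\varphi_2=-\sum_j\rho_{j,2}s^j,\qquad\tilde\varphi_N=\int\frac{s^L\,d\sigma_N}{\mu^{L-1}(\mu-s)}\quad(N\ge3).$$

By (B4) and (B6), $\sum_N\|\sigma_N\|\le Ce^{2\epsilon\nu}$, and the first series converges for $t<m_1^2$. By (B2), it also converges for $|t|\ge T$. By (B7), the second series continues $W$ to the whole cut $t$-plane.

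*The cut.* Let $2\pi i\,\varrho(\mu,s)$ be the discontinuity of $W$ at $t=\mu\ge\kappa^2$. Consider the disk

$$|1+2s/\mu|\le z_0\equiv1+2M^2/\mu .$$

On it, $|s|\le2\mu$ and $\operatorname{Re}s\le M^2\le\Lambda_N/2$. Use the second series for $\mu\le T$ and the first for $\mu>T$. This gives $|\varrho|\le Q(\mu)$ on the disk, where

$$Q=CT^P\quad(\kappa^2\le\mu\le T),\qquad Q=Ce^{2\epsilon\nu}(T/\mu)^{5/4}\quad(\mu>T).$$

Since $T=O(D)$, we have $\int Q\,d\mu\le e^{3\epsilon\nu}$ at large $D$.

*Dispersion relations.* The function $W$ obeys an unsubtracted dispersion relation when any one of $s,t,u$ is fixed, real and small. At fixed $t$ this is its definition. At fixed $s$ it follows from Cauchy's theorem and (B2).

At fixed $u$, subtract the $s$-channel poles. At large $|s|$ this leaves

$$\sum_N\int\mu\,\frac{e_N(-s-u)-e_N(-\mu-u)}{\mu-s}\,d\sigma_N(\mu).$$

The integrand is uniformly bounded. For $|\mu-s|\ge\mu/2$ this follows from (B2). In the remaining disk it follows from the maximum principle, since $\Lambda_N\gg T$. The integrand also tends to zero as $|s|\to\infty$, uniformly in direction. By dominated convergence so does the sum, and Cauchy's theorem applies.

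The $s$-channel density of $W(s,t)+W(t,s)$ is therefore

$$\mathcal R(d\mu,t)=\sum_{n<P}e^{-\nu r_n}z^n\delta(\mu-\hat m_n^2)\,d\mu+\mu\sum_Ne_N(t)\,d\sigma_N+\varrho(\mu,t)\,d\mu .$$

*Positivity.* Only the terms containing $\sigma_N'$ or $\varrho$ can fail to be positive. Add

$$W_0(s,t)=\frac1{M^2-t}\int\frac{\mu\,d\sigma_{\rm bg}}{\mu-s},\qquad d\sigma_{\rm bg}=2Q\,d\mu+\sum_N\frac{d|\sigma_N'|}{k_N(M)} .$$

We have $\|\sigma_{\rm bg}\|\le Ce^{3\epsilon\nu}$ by (B6), and $W_0$ obeys all three dispersion relations by partial fractions. Together with $W_0(t,s)$, it adds to $\mathcal R$ a positive term at $\mu=M^2$, and the term

$$\frac{\mu\,d\sigma_{\rm bg}}{M^2-t}=\frac{2\,d\sigma_{\rm bg}}{z_0}\sum_{j\ge0}\Big(\frac z{z_0}\Big)^j .$$

By Cauchy's estimate, the coefficient of $z^j$ in $\varrho$ is at most $Qz_0^{-j}$ in modulus. Since $z_0\le3$, the first part of $\sigma_{\rm bg}$ dominates it. The second part dominates $\sigma_N'$, because $(M^2-t)^{-1}-k_N(M)e_N(t)$ is positive by (B4). The total density $\mathcal R_{\rm tot}$ is thus positive.

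*Crossing.* Let $f$ be the sum of $W+W_0$ over the six permutations of $s,t,u$. It is fully symmetric. By the three dispersion relations, it has the form (3) with density

$$\mathcal R_{\rm tot}(d\mu,t)+\mathcal R_{\rm tot}(d\mu,-\mu-t).$$

This is twice the part of $\mathcal R_{\rm tot}$ that is even in $z$. The odd auxiliary poles cancel, and the pole at $m_i^2$ has spins at most $2i-2$. All other states have $\mu\ge M^2$.

Each density is analytic in an ellipse with foci $z=\pm1$ that contains a fixed interval of small positive $t$. Its nonnegative partial-wave series converges there, and the convergence of (B8) and the bound on $Q$ make (3) absolutely convergent. The measure is therefore admissible.

Finally, $g_0=f(0,0)\le Ce^{3\epsilon\nu}$. The coefficient of $G_{P-2}$ in $z^{P-2}$ is bounded below uniformly in $D$, so $\lambda_K\ge e^{-\nu r_{P-2}}/C$. Letting $\epsilon\to0$ proves Proposition 2. ∎

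### 4. One amplitude for all dimensions

If all $\Delta_i<0$, choose $\hat m_n^2$ increasing and strictly concave, with $\hat m_P=M'$ slightly above $M$. Take $r_n=\epsilon n(P-n)$ and use the basis

$$e_N(t)=g(t)^{N+2},\qquad k_N(m)=\pi_N(m^2)/4\kappa,\qquad N\ge0 .$$

Each $e_N$ is a positive mixture of exponentials $e^{rt}$, so it has nonnegative Taylor coefficients in $z$. Equation (B3) replaces (B4), and the cut starts at $\kappa$. The bound (B2) holds for $N\ge1$ with $T=C\kappa$, so we reset $\sigma_0$ in place of $\sigma_2$.

Now treat $\nu$ as a large fixed number. Replace $\nu\psi(m^2x_N)$ by $m^2R_N$, with $R_0=0$ and $h_N=\nu+R_N/2$. The bound $2\Phi_n-\Phi_{n-1}-\Phi_{n+1}\ge\eta h_N$ follows from strict concavity. Equations (B5)–(B7) follow from $\log\pi_N(m^2)=-m^2R_N+O(R_N/\kappa)$. Lemma 2 and Section B.3 then apply unchanged.

The resulting $f$ does not depend on $D$, and its density has nonnegative Taylor coefficients in $z$. It is admissible in every dimension, with $\lambda_K/g_0$ bounded below. This proves the third claim of Theorem 2.
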